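\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\otp}{otp}
\newcommand\s{\subseteq}

\title{Partitioning a reflecting stationary set with ladders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, elementary proof of the theorem of Levine and Rinot on partitions into stationary sets that reflect simultaneously.
The partitions are read off a ladder system. No \textit{pcf} theory, partial squares or Ulam matrices are needed.
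\end{abstract}
\maketitle

\section{Introduction}
By a theorem of Solovay \cite{Sol}, each stationary subset of a regular uncountable cardinal $\kappa$ splits into $\kappa$ many stationary pieces.
That theorem gives no control over where the pieces reflect.
Levine and Rinot \cite{LR} asked when they can be made to reflect together, and introduced the following principle.

\begin{definition}
For $S,T\s\kappa$, we write $\Pi(S,\theta,T)$ if $S$ can be partitioned into $\theta$ sets so that, for stationarily many $\alpha\in T$, all of these sets reflect at $\alpha$.
\end{definition}

The purpose of this note is to simplify the proof of their main result.

\begin{thma}[Levine--Rinot]
Let $\mu<\theta$ be infinite regular cardinals, and let $\lambda$ be a cardinal above $\theta$. Then we have:
\begin{enumerate}
\item $\Pi(\lambda,\theta,\lambda)$ and $\Pi(\lambda^+,\lambda,\lambda^+)$, when $\lambda$ is inaccessible;
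\item $\Pi(E^{\lambda^+}_\mu,\theta,E^{\lambda^+}_\theta)$, when $\lambda$ is regular;
\item $\Pi(E^{\lambda^+}_\mu,\theta,E^{\lambda^+}_\theta)$, when $2^\theta\le\lambda$ and $\theta\neq\cf(\lambda)$;
\item $\Pi(E^{\lambda^+}_\mu,\theta,E^{\lambda^+}_{\le\theta^{+3}})$, when $\lambda$ is singular.
\end{enumerate}
\end{thma}

The proof in \cite{LR} is the only earlier one we know.
For Clause~(2), it uses Shelah's partial squares \cite{Sh351}.
For Clauses (3) and (4), it uses Shelah's theorems on scales, good points and exact upper bounds \cite{Sh420,Shg}, followed by a case analysis involving club guessing and Ulam matrices.
Our proof quotes only Fodor's lemma, Solovay's theorem and the Erd\H{o}s--Rado theorem.
The one instance of club guessing that we need is proved below.

The idea is to sort the ordinals $\beta$ by the $\eta$-th point of a ladder to $\beta$.
If $\cf(\alpha)>\mu$, then for some $\eta$ there is a club in $\alpha$ each of whose gaps captures the $\eta$-th point of stationarily many $\beta<\alpha$.
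It suffices to guess $\theta$ points of this club.
When $\cf(\alpha)\ge\theta^{+3}$, we can guess them below some $\varepsilon<\alpha$, and Fodor's lemma makes $\varepsilon$ independent of $\alpha$.
This proves Clause~(4), and indeed its analogue for every regular $\kappa>\theta^{+3}$ and every stationary $T\s E^\kappa_{\ge\theta^{+3}}$.
For Clauses (2) and (3), we first map the ladders into $\lambda$, using a sequence of functions that is merely increasing modulo bounded sets.

Several ingredients are borrowed.
Lemma~\ref{ladder} is the first step of the textbook proof of Solovay's theorem \cite[Chapter~8]{Jech}, carried out inside $\alpha$.
Cutting along a guessed set of ordinals is Case~1 in the proof of \cite[Theorem~3.5]{LR}.
Coordinates of ladders appear, together with a scale, in \cite[Theorem~3.7]{LR}, and a partition of $E^\theta_\mu$ is pulled back in \cite[Theorem~3.8]{LR}.
Taking suprema along ladders is a familiar way of making a scale continuous, and using the Erd\H{o}s--Rado theorem to find good points is also standard.
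The saving comes from cutting the ladder coordinates themselves: they are regressive, so the other cases in \cite[Theorem~3.5]{LR} never arise.

\medskip

Levine and Rinot also proved a result on disjoint refinements.

\begin{definition}
We write $\coprod(S,\nu,T)$ for the following statement.
Whenever $\theta\le\nu$, and $\langle S_i\mid i<\theta\rangle$ consists of subsets of $S$ that reflect at all points of a stationary $T'\s T$,
there are a cofinal $I\s\theta$ and pairwise disjoint stationary sets $S_i'\s S_i$, for $i\in I$, that reflect simultaneously at stationarily many points of $T'$.
\end{definition}

\begin{thmb}[Levine--Rinot]
Let $\nu$ be an uncountable cardinal, and let $\lambda\ge2^\nu$ be a cardinal with $\cf(\lambda)\neq\nu$.
If $\lambda$ is regular, or is singular and has a very good scale, then $\coprod(\lambda^+,\nu,E^{\lambda^+}_\nu)$ holds.
\end{thmb}

For completeness we derive this in Section~4. There we follow \cite{LR}, except that partial squares are again avoided.

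\subsection*{Notation and conventions}
The set of ordinals below $\kappa$ of cofinality $\theta$ is $E^\kappa_\theta$, and variants such as $E^\kappa_{\ge\theta}$ have the obvious meaning.
A set $S$ \emph{reflects at} $\alpha$ if $\cf(\alpha)>\omega$ and $S\cap\alpha$ is stationary in $\alpha$.
A map is \emph{normal} if it is strictly increasing and continuous.
To verify $\Pi(S,\theta,T)$, we only exhibit $\theta$ disjoint subsets of $S$ with the required reflection, since the remainder can be added to one of them.

If $\cf(\alpha)>\omega$, then a union of fewer than $\cf(\alpha)$ nonstationary subsets of $\alpha$ is nonstationary.
Also, a regressive function on a stationary subset of $\alpha$ is bounded below $\alpha$ on a stationary set:
apply Fodor's lemma along a normal cofinal map from $\cf(\alpha)$ to $\alpha$.

\section{Ladders and intervals}
In this section and the next, $\mu<\theta<\kappa$ are infinite regular cardinals and $S:=E^\kappa_\mu$.
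Thus $\theta$ is uncountable, and $S$ reflects at every point of $E^\kappa_{>\mu}$.
For each $\beta\in S$, fix a \emph{ladder} $\langle r_\eta(\beta)\mid\eta<\mu\rangle$, that is, a strictly increasing sequence cofinal in $\beta$.
Each $r_\eta$ is then a regressive function on $S$.

\begin{definition}
For $\varphi:S\to\kappa$, put $S_\varphi(\gamma,\delta):=\{\beta\in S\mid\gamma<\varphi(\beta)<\delta\}$.
For $\alpha<\kappa$, let $D(\varphi,\alpha)$ be the set of nonzero $\varepsilon<\kappa$ such that
\[\text{for every }\gamma<\varepsilon\text{ there is }\delta<\varepsilon\text{ for which }S_\varphi(\gamma,\delta)\text{ reflects at }\alpha.\]
\end{definition}

If $\varepsilon\in D(\varphi,\alpha)$ has uncountable cofinality, then $D(\varphi,\alpha)\cap\varepsilon$ is a club in $\varepsilon$.
Indeed, it is closed, and it contains every nonzero ordinal below $\varepsilon$ that is closed under a witnessing map $\gamma\mapsto\delta$.

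\begin{lemma}\label{ladder}
For every $\alpha\in E^\kappa_{>\mu}$, there is $\eta<\mu$ with $\alpha\in D(r_\eta,\alpha)$.
\end{lemma}
\begin{proof}
Let $\gamma<\alpha$. Each $\beta\in S$ above $\gamma$ has a ladder point above $\gamma$.
As $\mu<\cf(\alpha)$, there is $\eta_\gamma<\mu$ such that $\gamma<r_{\eta_\gamma}(\beta)$ for stationarily many $\beta\in S\cap\alpha$.
Being regressive, $r_{\eta_\gamma}$ stays below some $\delta<\alpha$ on stationarily many of these.
So $S_{r_{\eta_\gamma}}(\gamma,\delta)$ reflects at $\alpha$.
Now pick $\eta$ that equals $\eta_\gamma$ for cofinally many $\gamma<\alpha$.
It works for all $\gamma<\alpha$, since lowering $\gamma$ only enlarges $S_{r_\eta}(\gamma,\delta)$.
\end{proof}

The next lemma and its proof are Shelah's \cite[Chapter~III]{Shg}.

\begin{lemma}\label{guess}
If $\cf(\varepsilon)=\theta^{++}$, then there is a family of at most $\theta^{++}$ sets of order-type $\theta$ such that every club in $\varepsilon$ contains one of them.
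\end{lemma}
\begin{proof}
We may assume that $\varepsilon=\theta^{++}$.
For each $\delta\in E^\varepsilon_\theta$, fix a club $c_\delta$ in $\delta$ of order-type $\theta$.
For a club $C\s\varepsilon$, the family $\{c_\delta\cap C\mid\delta\in E^\varepsilon_\theta,\ \sup(C\cap\delta)=\delta\}$ consists of sets of order-type $\theta$, as $\theta$ is uncountable.
If no such family works, build a decreasing sequence of clubs $\langle C_i\mid i<\theta^+\rangle$ so that $C_{i+1}$ contains no member of the family given by $C_i$.
Take a limit point $\delta$ of the club $\bigcap_{i<\theta^+}C_i$ with $\cf(\delta)=\theta$.
Then $\langle c_\delta\cap C_i\mid i<\theta^+\rangle$ is strictly decreasing, although $|c_\delta|=\theta$.
\end{proof}

\begin{lemma}\label{cut}
Suppose that $T\s\kappa$, $\varphi:S\to\kappa$, and $\varepsilon\in D(\varphi,\alpha)$ for stationarily many $\alpha\in T$.
Then $\Pi(S,\theta,T)$ holds in each of the following cases:
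\begin{enumerate}
\item[(a)] $\cf(\varepsilon)=\theta^{++}$;
\item[(b)] $\cf(\varepsilon)=\theta$ and $2^\theta<\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
There is a family of fewer than $\kappa$ sets of order-type $\theta$ such that every club in $\varepsilon$ contains one of them.
In Case~(a), use Lemma~\ref{guess}. In Case~(b), take all cofinal subsets of a fixed club in $\varepsilon$ of order-type $\theta$.
Hence a single set $\{x_\tau\mid\tau<\theta\}$, listed increasingly, is contained in $D(\varphi,\alpha)$ for stationarily many $\alpha\in T$.
The sets $S_\varphi(x_\tau,x_{\tau+1})$ are pairwise disjoint, and each reflects at every such $\alpha$, because $x_\tau<x_{\tau+1}\in D(\varphi,\alpha)$.
\end{proof}

\section{Theorem~A}
We begin with reflection at points of large cofinality.

\begin{theorem}\label{large}
$\Pi(E^\kappa_\mu,\theta,T)$ holds for every stationary $T\s E^\kappa_{\ge\theta^{+3}}$.
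\end{theorem}
\begin{proof}
For $\alpha\in T$, Lemma~\ref{ladder} gives $\eta<\mu$ such that $D(r_\eta,\alpha)\cap\alpha$ is a club in $\alpha$.
As $\cf(\alpha)>\theta^{++}$, this club has an element $\varepsilon$ of cofinality $\theta^{++}$.
By Fodor's lemma, the pair $(\eta,\varepsilon)$ is the same for stationarily many $\alpha\in T$.
Apply Lemma~\ref{cut}(a).
\end{proof}

To reach points of cofinality $\theta$, we need a folklore construction.
For ordinal-valued functions $f,g$ on $\cf(\lambda)$, write $f<^ig$ if $f(j)<g(j)$ whenever $i\le j<\cf(\lambda)$, and write $f<^*g$ if this holds for some $i<\cf(\lambda)$.

\begin{lemma}\label{seq}
For every uncountable cardinal $\lambda$, there is a $<^*$-increasing sequence $\langle f_\beta\mid\beta<\lambda^+\rangle$ of functions from $\cf(\lambda)$ to $\lambda$.
\end{lemma}
\begin{proof}
Let $\langle\lambda_j\mid j<\cf(\lambda)\rangle$ be an increasing sequence of infinite ordinals, cofinal in $\lambda$.
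Let $f_0$ be constantly $0$. For $\beta>0$, fix a surjection $e_\beta:\lambda\to\beta$ and put
\[f_\beta(j):=\sup\{f_{e_\beta(\xi)}(j)+1\mid\xi<\lambda_j\}.\]
By induction, $f_\beta(j)<|\lambda_j|^+\le\lambda$. Also, $f_{e_\beta(\xi)}(j)<f_\beta(j)$ as soon as $\lambda_j>\xi$.
\end{proof}

In the next two theorems, $\kappa=\lambda^+$ with $\lambda>\theta$.
Fix a sequence as in Lemma~\ref{seq}, and for $\eta<\mu$ and $j<\cf(\lambda)$ define $\varphi_{\eta,j}:S\to\lambda$ by
\[\varphi_{\eta,j}(\beta):=f_{r_\eta(\beta)}(j).\]

\begin{theorem}\label{above}
If $\cf(\lambda)<\theta$ and $2^\theta\le\lambda$, then $\Pi(E^{\lambda^+}_\mu,\theta,E^{\lambda^+}_\theta)$ holds.
\end{theorem}
\begin{proof}
Call $\alpha<\lambda^+$ \emph{good} if there are a cofinal $A\s\alpha$ and $i<\cf(\lambda)$ such that $f_\gamma<^if_\delta$ for all $\gamma<\delta$ in $A$.
Given a club $C\s\lambda^+$, color each pair $\gamma<\delta$ from $C$ by the least $i$ with $f_\gamma<^if_\delta$.
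The Erd\H{o}s--Rado relation $(2^\theta)^+\to(\theta^+)^2_\theta$ \cite{ER} provides a homogeneous set of order-type $\theta$, and its supremum is a good point in $C$.
So stationarily many $\alpha\in E^{\lambda^+}_\theta$ are good.

\begin{claim}\label{goodclaim}
If $\alpha$ is good and $\cf(\alpha)>\max\{\mu,\cf(\lambda)\}$, then there are $\eta<\mu$, $j<\cf(\lambda)$ and $\varepsilon\le\lambda$ such that $\cf(\varepsilon)=\cf(\alpha)$ and $\varepsilon\in D(\varphi_{\eta,j},\alpha)$.
\end{claim}
\begin{proof}
Let $A$ and $i$ witness goodness, and let $\eta$ be given by Lemma~\ref{ladder}.
For $\gamma\in A$, choose $\gamma'\in A$ such that $S_{r_\eta}(\gamma,\gamma')$ reflects at $\alpha$.
Each $\beta$ in this set satisfies $f_\gamma<^*f_{r_\eta(\beta)}<^*f_{\gamma'}$, so
\[S_{r_\eta}(\gamma,\gamma')\s\bigcup_{i\le j<\cf(\lambda)}S_{\varphi_{\eta,j}}\bigl(f_\gamma(j),f_{\gamma'}(j)\bigr).\]
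As $\cf(\lambda)<\cf(\alpha)$, one of the sets on the right reflects at $\alpha$, and a single $j\ge i$ serves for cofinally many $\gamma\in A$.
Since $\gamma\mapsto f_\gamma(j)$ is strictly increasing on $A$, the ordinal $\varepsilon:=\sup_{\gamma\in A}f_\gamma(j)$ is as required.
\end{proof}

There are only $\lambda$ possible triples $(\eta,j,\varepsilon)$, so one of them serves stationarily many $\alpha\in E^{\lambda^+}_\theta$.
Apply Lemma~\ref{cut}(b).
\end{proof}

\begin{theorem}\label{below}
If $\theta<\cf(\lambda)$, then $\Pi(E^{\lambda^+}_\mu,\theta,T)$ holds for every stationary $T\s E^{\lambda^+}_\theta$.
\end{theorem}
\begin{proof}
For each $\alpha\in E^{\lambda^+}_\theta$, fix a normal cofinal map $\pi_\alpha:\theta\to\alpha$.
For $j<\cf(\lambda)$ and $\beta\in S$, put $\psi_j(\beta):=\sup_{\eta<\mu}\varphi_{\eta,j}(\beta)$.

Let $\alpha\in T$, and let $X$ consist of $\pi_\alpha[\theta]$ together with all points on the ladders of elements of $S\cap\pi_\alpha[\theta]$.
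As $|X|=\theta<\cf(\lambda)$, there is $j$ such that $\gamma\mapsto f_\gamma(j)$ is strictly increasing on $X$.
Put $p(\xi):=\sup_{\zeta<\xi}f_{\pi_\alpha(\zeta)}(j)$ for $\xi<\theta$.
Then $p$ is a nondecreasing, continuous, cofinal map into some $\varepsilon\le\lambda$ of cofinality $\theta$, so it agrees with $\pi_\varepsilon$ on a club $C_\alpha\s\theta$.
For $\xi\in E^\theta_\mu$, the ladder of $\pi_\alpha(\xi)$ and the set $\pi_\alpha[\xi]$ are both cofinal subsets of $X\cap\pi_\alpha(\xi)$, so $\psi_j(\pi_\alpha(\xi))=p(\xi)$. Thus
\[\psi_j(\pi_\alpha(\xi))=\pi_\varepsilon(\xi)\qquad\text{for all }\xi\in E^\theta_\mu\cap C_\alpha.\]

Fix a pair $(j,\varepsilon)$ that serves stationarily many $\alpha\in T$, and split $E^\theta_\mu$ into stationary sets $\langle R_\tau\mid\tau<\theta\rangle$.
The sets $S_\tau:=\{\beta\in S\mid\psi_j(\beta)\in\pi_\varepsilon[R_\tau]\}$ are pairwise disjoint.
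For each such $\alpha$, the set $S_\tau$ contains $\pi_\alpha[R_\tau\cap C_\alpha]$, which is stationary in $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
(1) Theorem~\ref{large}, with $\kappa:=\lambda$, gives $\Pi(\lambda,\theta,\lambda)$.
As noted in \cite{LR}, the second assertion is witnessed by the $\lambda$ many sets $E^{\lambda^+}_\chi$, for infinite regular $\chi<\lambda$, all of which reflect at every point of $E^{\lambda^+}_\lambda$.

(2) Use Theorem~\ref{below}.

(3) Use Theorem~\ref{above} if $\cf(\lambda)<\theta$, and Theorem~\ref{below} if $\theta<\cf(\lambda)$.

(4) Here $\theta^{+3}<\lambda$, so Theorem~\ref{large} applies to $\kappa:=\lambda^+$ and $T:=E^{\lambda^+}_{\theta^{+3}}$.
\end{proof}

\begin{remark}
The proof of Clause~(4) in \cite{LR} gives more than is stated: it reaches points of cofinality $\theta^{++}$ when $\theta^{++}\neq\cf(\lambda)$.
For $\theta^{++}<\cf(\lambda)$, this follows from Theorem~\ref{below}, with $\theta^{++}$ in place of $\theta$, by merging pieces.
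For $\theta^{++}>\cf(\lambda)$, it follows from Claim~\ref{goodclaim} and Lemma~\ref{cut}(a), provided that we quote Shelah's theorem \cite{Sh420,Shg} that the sequence in Lemma~\ref{seq} can be taken to have stationarily many good points of cofinality $\theta^{++}$.
\end{remark}

\section{Theorem~B}
We drop the standing assumptions on $\theta$ and $S$. As in \cite{LR}, we use a result of Brodsky and Rinot.

\begin{fact}[{\cite[Lemma~1.15]{BR}}]\label{refine}
Given stationary subsets $\langle B_i\mid i<\theta\rangle$ of a regular uncountable cardinal $\nu\ge\theta$,
there are a cofinal $I\s\theta$ and pairwise disjoint stationary sets $B_i'\s B_i$, for $i\in I$.
\end{fact}

\begin{proof}[Proof of Theorem~B]
We may assume that $\nu$ is regular, as otherwise $E^{\lambda^+}_\nu$ is empty.
There are functions $f_\beta:\cf(\lambda)\to\lambda$, for $\beta<\lambda^+$, such that for all but nonstationarily many $\alpha\in E^{\lambda^+}_\nu$:
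\begin{itemize}
\item[$(*)$] for some $j<\cf(\lambda)$, the map $\beta\mapsto f_\beta(j)$ is strictly increasing on a club $C\s\alpha$ of order-type $\nu$.
\end{itemize}
For singular $\lambda$, a very good scale has this property by definition.
For regular $\lambda$, the sequence of Lemma~\ref{seq} has it, since $\nu<\cf(\lambda)$.
For each $\varepsilon\le\lambda$ of cofinality $\nu$, fix a cofinal $c_\varepsilon\s\varepsilon$ of order-type $\nu$, and put $g_{j,\varepsilon}(\beta):=\otp(c_\varepsilon\cap f_\beta(j))$.

Let $\theta\le\nu$, and suppose that the sets $\langle S_i\mid i<\theta\rangle$ reflect at all points of a stationary $T'\s E^{\lambda^+}_\nu$.
Given $\alpha\in T'$ with $j$ and $C$ as in $(*)$, put $\varepsilon:=\sup_{\beta\in C}f_\beta(j)$.
Then $g_{j,\varepsilon}\restriction C$ is a nondecreasing cofinal map into $\nu$.
Its fibers are bounded in $\alpha$, so it is injective on a club $C'\s C$.
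Fact~\ref{refine}, transferred to $\alpha$, gives a cofinal $I\s\theta$ and pairwise disjoint sets $s_i\s S_i\cap C'$, for $i\in I$, that are stationary in $\alpha$.
Their images $Y_i:=g_{j,\varepsilon}[s_i]$ are pairwise disjoint subsets of $\nu$.

As $2^\nu\le\lambda$, the triple $(j,\varepsilon,\langle Y_i\mid i\in I\rangle)$ is the same for stationarily many $\alpha\in T'$.
The sets $S_i':=S_i\cap g_{j,\varepsilon}^{-1}[Y_i]$, for $i\in I$, are pairwise disjoint and reflect at all these $\alpha$.
In particular, they are stationary.
\end{proof}

\end{document}
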